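\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=3cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\Proj}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\iu}{\mathtt i}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cont}{Cont}
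\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The Holomorphic Ambiguity and the Conifold Gap]{The Holomorphic Ambiguity of Toric Calabi--Yau Threefolds and the Conifold Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the holomorphic anomaly equations, the conifold gap, and regularity determine the higher-genus potentials of every toric Calabi--Yau threefold with a compact divisor, up to functions of the mass parameters. This was predicted by Haghighat--Klemm--Rauch. With exactly three exceptions, we show that one need not prescribe the gap: it is enough to ask that the polar part at the conifold have constant coefficients. The order of the pole, the absence of subleading poles, and the Bernoulli number in the leading term are then forced by the presence of a cuspidal curve in the mirror family.
\end{abstract}

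\maketitle
\tableofcontents

\section{Introduction}

Let $\Delta\subset\R^2$ be a convex lattice polygon with $h\ge1$ interior lattice points. Each regular unimodular triangulation of $\Delta$ defines a smooth toric Calabi--Yau threefold $Y$, which we call a \emph{phase} of $\Delta$. Let $N^Y_{g,\beta}$ denote its Gromov--Witten invariants. All phases have the same mirror, the family of genus-$h$ curves
\[
C_a=\text{compactification of }\Big\{X\in(\C^\times)^2:\sum_{m\in\Delta\cap\Z^2}a_mX^m=0\Big\}.
\]
The coefficients $u=(a_m)$ at interior points are the \emph{moduli}, and the coefficients $\mu=(a_m)$ at boundary points are the \emph{masses}.

The holomorphic anomaly equations of Bershadsky--Cecotti--Ooguri--Vafa~\cite{BCOV} express the genus-$g$ potential $F_g$ in terms of the potentials of lower genus, up to a holomorphic function of~$a$ called the holomorphic ambiguity. To find this function one imposes boundary conditions. The most powerful is the \emph{conifold gap}~\cite{GV,HK,HKQ}: when $C_a$ acquires a node, with vanishing period~$T$,
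\begin{equation}\label{eq:gap}
F_g=c_g\,T^{2-2g}+(\text{holomorphic}),\qquad c_g=\frac{B_{2g}}{2g(2g-2)},\qquad g\ge 2.
\end{equation}
Haghighat--Klemm--Rauch~\cite{HKR} proposed, on the evidence of examples, that for non-compact Calabi--Yau threefolds the gap and regularity leave no ambiguity in any genus. Our first result is:

\begin{maintheorem}[see Theorems~\ref{thm:unique} and~\ref{thm:GW} for precise statements]\label{main:1}
Let $\Delta$ be a lattice polygon with an interior lattice point, and fix the data in genus zero and genus one.
\begin{itemize}
\item[(1)] Up to adding functions of the masses, the holomorphic anomaly equations have at most one solution which is regular wherever $C_a$ is smooth, satisfies \eqref{eq:gap} near one nodal curve, and is bounded at the large-radius limit of one nef phase.
\item[(2)] For the standard data in genus zero and one such a solution exists. Its expansion at the large-radius limit of any phase $Y$ gives $N^Y_{g,\beta}$, for every $g\ge2$ and every class $\beta$ that has non-zero intersection number with some compact divisor.
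\end{itemize}
\end{maintheorem}

\noindent This establishes the proposal of Haghighat--Klemm--Rauch for toric threefolds. A \emph{nef phase} is one in which the negative of some positive combination of all the compact toric divisors is nef. Every polygon has a nef phase, and every local toric del Pezzo surface is one.

\subsection{Cusps and the Conifold Gap}
Condition \eqref{eq:gap} supplies new numerical information in each genus. Our main result is that this information is almost always redundant. Say that $F_g$ has \emph{constant polar part} at a nodal curve if
\begin{equation}\label{eq:weak}
F_g=\pi_g(1/T)+(\text{holomorphic})
\end{equation}
for some polynomial $\pi_g$ with constant coefficients. Neither the degree of $\pi_g$ nor any of its coefficients is specified. The condition says only that the singularity of $F_g$ does not depend on the parameters other than~$T$.

\begin{maintheorem}[Theorem~\ref{thm:rigid}, Proposition~\ref{pro:exceptions}]\label{main:2}
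Suppose that $\Delta$ is not the polygon of $K_{\Proj^2}$, $K_{\Proj^1\times\Proj^1}$ or $K_{\F_2}$. Then Theorem~\ref{main:1} remains true with \eqref{eq:weak} in place of \eqref{eq:gap}. For the three excluded polygons, \eqref{eq:weak} leaves an ambiguity at each step of the recursion.
\end{maintheorem}

Thus, outside three cases, the Bernoulli numbers in \eqref{eq:gap} are an output of the recursion. The reason is local. The three excluded polygons are exactly those whose mirror family contains no cuspidal curve, and at a cusp we have:

\begin{maintheorem}[Theorem~\ref{thm:cusp}]\label{main:3}
Consider a versal deformation of an $A_2$ singularity, either by curves in a holomorphic symplectic surface or by threefolds with a holomorphic volume form. Let $f$ be a single-valued holomorphic function on the complement of the discriminant. If $f$ has constant polar part at one smooth point of the discriminant, then that polar part is zero.
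\end{maintheorem}

\begin{remark}
The uniqueness statements allow arbitrary genus-one data and arbitrary constants $c_g$. They therefore apply also to the refined holomorphic anomaly equations~\cite{KW,HK2}. Theorem~\ref{main:3} applies to compact Calabi--Yau threefolds as well. If the family contains a versal deformation of a threefold with a single $A_2$ point, it shows that at most one value of $c_g$ is compatible with given potentials of lower genus.
\end{remark}

\begin{remark}
We do not fix the whole holomorphic ambiguity of a compact Calabi--Yau threefold, for which the gap is known to be insufficient~\cite{HKQ}. Also, the anomaly equations involve only derivatives in the moduli, so they do not constrain the terms of $F_g$ that depend only on the masses. This accounts for the restriction on $\beta$ in Theorem~\ref{main:1}. For local del Pezzo surfaces that restriction excludes only $\beta=0$.
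\end{remark}

\subsection{Summary of the Argument}
If two solutions agree below genus $g$, then their difference in genus $g$ is a single-valued function $f$ on the complement of the discriminant. Under \eqref{eq:gap}, the function $f$ extends across the discriminant by Hartogs' theorem, so it is entire in $u$. The large-radius region of a nef phase contains arbitrarily large tori $\{|u_m|=\text{const}\}$, and Cauchy's estimates show that $f$ is independent of $u$. This short argument gives Theorem~\ref{main:1}(1). Part (2) is deduced in \S\ref{sec:GW} from the Remodelling Theorem~\cite{EO2,FLZ} and the gap theorem of Chen--Chen--Fang--Zong~\cite{CCFZ}.

Most of the work goes into Theorems~\ref{main:2} and~\ref{main:3}. In \S\ref{sec:cuspidal} we find a cuspidal mirror curve for all but three polygons. Rescaling at the cusp reduces Theorem~\ref{main:3} to a statement about the vanishing period $t(v)$ of the curve $y^2=4x^3-3x-v$. If $f$ had a pole of order $n$, the residue theorem would force the $n$th Taylor coefficient of $v(t)$ or of $v(t)^2$ to vanish. In \S\ref{sec:period} we continue the inverse function $v(t)$ to a cut plane and show that its boundary values lie in a single quadrant. Each of the relevant coefficients is then the integral of a function of constant sign.

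\begin{remark}[Related work]
The examples in \cite{HKR} have mirror curves of genus one. Klemm--Poretschkin--Schimannek--Westerholt-Raum~\cite{KPSW} treated examples of genus two. For local $\Proj^2$, the anomaly equation is due to Lho--Pandharipande~\cite{LP} and Coates--Iritani~\cite{CI}, and the gap to Brini~\cite{Brini}; together these give Theorem~\ref{main:1} in that case. The gap was proved for toric mirror curves in \cite{CCFZ} (see also \cite{swap}), and for the quintic by Chang--Guo--You--Zhang~\cite{CGYZ}. The anomaly equations for general toric threefolds are treated in~\cite{TRHAE}. For the Painlev\'e~I curve, Iorgov--Iwaki--Lisovyy--Zhuravlov~\cite{IILZ} considered a weak gap condition, in which the leading coefficient is left free, and observed that it fixes the ambiguity in their computations. Proposition~\ref{pro:homogeneous} shows that it does so in every genus.
\end{remark}

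\bigskip
\noindent{\bf List of Notation}

\smallskip
\begin{tabular}{ll}
\toprule
$A$, $I$ & the lattice points and the interior lattice points of $\Delta$\\
$\cM=\C^I\times\cB$ & the parameter space of the mirror family; see \S\ref{sec:mirror}\\
$\cD$, $\cD^\circ$ & the discriminant in $\cM$, and the locus of curves with one node\\
$T$ & the vanishing period; see \eqref{eq:T}\\
$U_Y$, $P_Y$ & the large-radius region and frame of a phase $Y$; see \S\ref{sec:boundary}\\
$F^P_g$ & the genus-$g$ potential in a frame $P$; see Definition~\ref{def:solution}\\
\bottomrule
\end{tabular}

\section{Notation and Preliminaries}

\subsection{Toric Calabi--Yau Threefolds}
Let $A=\Delta\cap\Z^2$ and let $I\subset A$ be the set of interior points. We always assume that $I\ne\varnothing$. Two consequences will be used repeatedly: the differences of points of $A$ generate $\Z^2$, and $A$ is not contained in the union of two parallel lines.

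A phase $Y$ has a toric divisor $D_m$ for each $m\in A$, and $D_m$ is compact if and only if $m\in I$. Each interior edge $e$ of the triangulation gives a compact toric curve. The classes $\beta_e$ of these curves generate the cone of curves. A function $w\colon A\to\R$ satisfies $\sum_m w_m\,D_m\cdot\beta_e\le0$ for all $e$ if and only if its piecewise linear extension to $\Delta$ is concave.

\begin{definition}\label{def:nef}
A phase $Y$ is a \emph{nef phase} if there are real numbers $w_m>0$, $m\in I$, such that $\sum_{m\in I}w_m\,D_m\cdot\beta_e\le0$ for all $e$.
\end{definition}

\begin{lemma}
Every polygon has a nef phase.
\end{lemma}

\begin{proof}
The distance $w$ to $\partial\Delta$ is a concave function on $\Delta$ which vanishes exactly on the boundary. For $n\ge1$ the function $w(m)-|m|^2/n$ is strictly concave. A sufficiently small generic perturbation of its restriction to $A$ induces a regular triangulation that uses every point of $A$, and is therefore unimodular. Choose perturbations that tend to zero as $n\to\infty$. Some triangulation occurs infinitely often. On it, the piecewise linear extension of $w|_A$ is a limit of concave functions.
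\end{proof}

\subsection{The Mirror Family}\label{sec:mirror}
For $a=(u,\mu)\in\C^I\times\C^{A\setminus I}$ put $H_a=\sum_{m\in A}a_mX^m$. For a face $\Gamma$ of $\Delta$ let $H_a^\Gamma$ be the sum of the terms with $m\in\Gamma$. Let $\cB$ be the set of $\mu$ such that the coefficients at the vertices are non-zero and the polynomial attached to each edge has simple roots. Put
\[
\cM=\C^I\times\cB.
\]
For $a\in\cM$, let $C_a$ be the closure of $\{H_a=0\}$ in the toric surface defined by $\Delta$. It is smooth along the toric boundary and transverse to it. Let $\cD\subset\cM$ be the locus where $C_a$ is singular, and $\cD^\circ\subset\cD$ the Zariski-open subset where $C_a$ has one node and no other singularity.

The pairs $(a,p)$ such that $H_a$ has a singular zero at $p$ form a vector bundle over $(\C^\times)^2$, so $\cD$ is irreducible. We will see in Corollary~\ref{cor:nodal} that $\cD^\circ$ is non-empty. Hence $\cD^\circ$ is a connected smooth hypersurface, and $\cD\setminus\cD^\circ$ has codimension at least two in $\cM$.

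Let $\lambda=\log X_2\,dX_1/X_1$. Its derivatives at fixed $X_1$,
\[
\frac{\partial\lambda}{\partial u_m}=-\frac{X^m}{X_2\,\partial H_a/\partial X_2}\,\frac{dX_1}{X_1},\qquad m\in I,
\]
form a basis of holomorphic differentials on $C_a$ for $a\notin\cD$. Near a point of $\cD^\circ$, let $\delta$ be the vanishing cycle and define the \emph{vanishing period}
\begin{equation}\label{eq:T}
T=\frac1{2\pi\iu}\oint_\delta\lambda .
\end{equation}
This is a holomorphic function, defined up to sign, which vanishes on $\cD^\circ$. The form $\partial\lambda/\partial u_m$ has a non-zero residue on each branch of the node. So $T$ vanishes to order one, and $\delta$ is non-zero in $H_1(C_a,\Z)$.

\subsection{Frames and the Feynman Rule}
We use the holomorphic form of the anomaly equations due to Aganagic--Bouchard--Klemm~\cite{ABK}. In the terminology of Coates--Iritani~\cite{CI}, a solution is a section of the Fock sheaf.

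A \emph{frame} over an open subset of $\cM\setminus\cD$ is a locally constant symplectic basis $P=(\alpha_i,\alpha_i^\vee)$ of $H_1(C_a,\Z)$. It determines normalized differentials $\omega_i$, a period matrix $\tau$, and a fundamental bidifferential $B^P$ whose $\alpha$-periods vanish. On each slice $\{\mu=\text{const}\}$ it determines local co-ordinates $t_i$, up to constants, by
\[
dt_i=\sum_{m\in I}\Big(\oint_{\alpha_i}\frac{\partial\lambda}{\partial u_m}\Big)du_m .
\]
Write $\partial_i=\partial/\partial t_i$ for the corresponding vector fields along the slices. The \emph{propagator} $S=S(P,P')$ between two frames is the symmetric matrix defined by
\[
B^{P'}=B^P+\sum_{i,j} S^{ij}\,\omega_i\otimes\omega_j.
\]

The genus-zero data is the Yukawa coupling $F^P_{0,ijk}=(2\pi\iu)^{-1}\partial_i\tau_{jk}$. By \emph{genus-one data} we mean a closed holomorphic one-form $\theta^P=\sum_i F^P_{1,i}\,dt_i$ along the slices, for each frame $P$, such that
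\begin{equation}\label{eq:genusone}
\theta^{P'}=\theta^P+\tfrac12\sum_{i,j,k}S^{jk}F^P_{0,ijk}\,dt_i .
\end{equation}

\begin{definition}\label{def:solution}
Fix genus-one data, and let $2\le G\le\infty$. A \emph{solution up to genus $G$} assigns to each frame $P$, over each open subset of $\cM\setminus\cD$, holomorphic functions $F^P_g$ for $2\le g\le G$. These must be compatible with restriction and satisfy the Feynman rule
\begin{equation}\label{eq:Feynman}
F^{P'}_g=F^P_g+\sum_\Gamma\frac1{|\Aut\Gamma|}\Cont_\Gamma .
\end{equation}
The sum is over connected stable graphs $\Gamma$ of genus $g$ with no legs and at least one edge. The number $\Cont_\Gamma$ is the contraction of a copy of $S(P,P')$ for each edge with the tensor $\partial_{i_1}\cdots\partial_{i_n}F^P_k$ for each vertex of genus $k$ and valence $n$. For $k=0,1$ this tensor is obtained by differentiating the data above.

Two solutions are \emph{equivalent} if, in each genus, they differ by a function of $\mu$ that does not depend on the frame.
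\end{definition}

Regularity at all smooth mirror curves, including any orbifold points, is part of this definition. Note that $F_g^P$ depends only on the span of the $\alpha_i$, because $S=0$ for two frames with the same span.

\begin{lemma}\label{lem:difference}
Let $F$ and $\widetilde F$ be solutions with the same genus-one data, which are equivalent in genus less than $g$. Then $F^P_g-\widetilde F^P_g$ is independent of $P$, and defines a holomorphic function on $\cM\setminus\cD$.
\end{lemma}

\begin{proof}
Every vertex of a graph in \eqref{eq:Feynman} has genus less than $g$ and positive valence. The vector fields $\partial_i$ annihilate functions of $\mu$. So the sum over graphs is the same for $F$ and $\widetilde F$.
\end{proof}

\subsection{Boundary Conditions}\label{sec:boundary}
Fix a point $a_{\rm con}\in\cD^\circ$, and near it a frame $P_{\rm con}$ with $\alpha_1=\delta$. The $\alpha$-cycles are invariant under the local monodromy, so $F_g^{P_{\rm con}}$ is single-valued on the complement of $\cD$ near $a_{\rm con}$.

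\begin{definition}
Let $\pi$ be a polynomial with complex coefficients and no constant term. A function $f$ \emph{has polar part $\pi$} at a point of $\cD^\circ$ if $f-\pi(1/T)$ extends holomorphically across $\cD$ near that point. A solution \emph{has constant polar parts} if each $F_g^{P_{\rm con}}$ has some polar part $\pi_g$ at $a_{\rm con}$. It \emph{satisfies the gap condition with constants $c_g$} if $\pi_g(s)=c_gs^{2g-2}$.
\end{definition}

\begin{lemma}\label{lem:propagate}
Let $D$ be a connected smooth hypersurface in a complex manifold, with local equations $T$ that agree up to sign. Let $f$ be holomorphic on the complement of $D$. If $f$ has polar part $\pi(s)$ at one point of $D$, then it has polar part $\pi(s)$ or $\pi(-s)$ at every point of~$D$.
\end{lemma}

\begin{proof}
On a polydisc with co-ordinates $(T,b)$, expand $f=\sum_{k\in\Z}f_k(b)T^k$. Each $f_k$ is holomorphic, so it is constant if it is constant on an open set. Now join any two points of $D$ by a chain of such polydiscs.
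\end{proof}

For a phase $Y$ and $\beta\in H_2(Y,\Z)$, put $z^\beta=\prod_{m\in A}a_m^{D_m\cdot\beta}$. The \emph{large-radius region} is
\[
U_Y=\big\{a\in(\C^\times)^A:|z^{\beta_e}|<\epsilon\text{ for all }e\big\},
\]
where $\epsilon>0$ is sufficiently small. On $U_Y$ the principal $A$-determinant is dominated by the monomial that corresponds to the triangulation, so $U_Y\subset\cM\setminus\cD$; see \cite[Chapter~10, Theorems~1.2 and~1.4]{GKZ}. In the limit $z^{\beta_e}\to0$ the curve degenerates to a union of lines, one for each triangle. We write $P_Y$ for a frame whose $\alpha$-cycles span the same subgroup as the vanishing cycles of this degeneration.

\begin{definition}
A solution is \emph{bounded at the large-radius limit of $Y$} if each $F_g^{P_Y}$ is bounded on each slice $U_Y\cap\{\mu=\text{const}\}$. Here $\epsilon$ may depend on $g$.
\end{definition}

\section{Cuspidal Mirror Curves}\label{sec:cuspidal}

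\subsection{The Exceptional Polygons}
Call $\Delta$ \emph{exceptional} if, after an affine automorphism of $\Z^2$, we have $H_a=u+W_\mu$ where $W_\mu$ is one of
\begin{equation}\label{eq:exceptional}
\begin{gathered}
\mu_1X_1+\mu_2X_2+\frac{\mu_3}{X_1X_2},\qquad
\mu_1X_1+\frac{\mu_2}{X_1}+\mu_3X_2+\frac{\mu_4}{X_2},\\
\mu_1X_2+\frac1{X_2}\Big(\mu_2X_1+\mu_3+\frac{\mu_4}{X_1}\Big).
\end{gathered}
\end{equation}
These are the polygons of $K_{\Proj^2}$, $K_{\Proj^1\times\Proj^1}$ and $K_{\F_2}$. Solving for the critical points shows that, for every $\mu\in\cB$, these functions have respectively $3$, $4$ and $4$ critical points, all non-degenerate. (In the third case the definition of $\cB$ includes $\mu_3^2\ne4\mu_2\mu_4$.) For general $\mu$ the critical values are distinct.

\begin{definition}
A \emph{good configuration} in $A$ consists of three points on a line $\ell$ and two points $q,r\notin\ell$, such that the line $qr$ meets $\ell$ in a point different from those three.
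\end{definition}

\begin{lemma}\label{lem:good}
If $\Delta$ is not exceptional then $A$ contains a good configuration.
\end{lemma}

\begin{proof}
If $|A|=4$ then $\Delta$ is the first exceptional polygon. Suppose that $|A|\ge5$ and that there is no good configuration. Call a line \emph{long} if it contains at least three points of $A$. Two points of $A$ are congruent modulo $2$ and their midpoint lies in $A$, so a long line exists.

Let $\ell$ be any long line. As $A$ does not lie on two parallel lines, there are two points of $A\setminus\ell$ whose joining line meets $\ell$. The absence of good configurations implies:
\begin{itemize}
\item[(i)] $\ell$ contains exactly three points of $A$, which are equally spaced by convexity;
\item[(ii)] a line through two points of $A\setminus\ell$ either is parallel to $\ell$ or meets $\ell$ in a point of $A$.
\end{itemize}
In particular there is a second long line $\ell'$, which meets $\ell$ in a point $o\in A$.

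We claim that $A\subset\ell\cup\ell'$. Suppose that $s\in A$ lies on neither line. Choose $q\in A\cap\ell'$, $q\neq o$, such that $sq$ is not parallel to $\ell$. By (ii), the line $sq$ meets $\ell$ in a point $p\in A$, and $p\ne o$. All three sides of the triangle $opq$ are therefore long. Their third points are $p'\in op$, $s\in pq$ and $r\in qo$. By (i), the signed ratios $\rho_1,\rho_2,\rho_3$ in which these points divide the sides lie in $\{1,-2,-\frac12\}$. Hence $\rho_1\rho_2\rho_3\ne-1$, and by Menelaus' theorem $p',s,r$ are not collinear.

The line $rs$ thus contains none of $o,p,p'$, so it is parallel to $op$ by (ii). The same holds for the other two sides. This gives $\rho_i\rho_j=1$ for $i\ne j$, so each $\rho_i$ is $1$ and $p',s,r$ are the midpoints of the sides. In particular $s$ is determined by $A\cap(\ell\cup\ell')$, so $A$ consists of these six points. They all lie on the boundary of the triangle $opq$, contradicting $I\ne\varnothing$. This proves the claim.

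Thus $|A|=5$, and the primitive vectors along $\ell$ and $\ell'$ form a basis of $\Z^2$. If $o$ were an end point on both lines, then the midpoint of the two other end points would be a sixth point of $A$. So $o$ is the middle point on both lines, or on exactly one. These are the second and third exceptional polygons.
\end{proof}

\subsection{Existence of a Cusp}

\begin{proposition}\label{pro:cusp_exists}
If $\Delta$ is not exceptional, there is a point $a_*\in\cM$ such that the only singularity of $C_{a_*}$ is one ordinary cusp. The mirror family is a versal deformation of this cusp.
\end{proposition}

\begin{proof}
Take a good configuration $m_1,m_2,m_3\in\ell$ and $q,r$. Let $\xi$ and $\eta$ be affine functions whose zero sets are the lines $qr$ and $\ell$ respectively. There are local co-ordinates $(x,y)$ at $(1,1)\in(\C^\times)^2$ in which, up to a unit independent of $m$, we have $X^m=e^{\xi(m)x+\eta(m)y}$.

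The numbers $\eta(q)$, $\eta(r)$ are distinct and non-zero. Choose $a_q,a_r$ with $a_q+a_r=1$ and $a_q\eta(q)+a_r\eta(r)=0$. Then
\[
a_qe^{\eta(q)y}+a_re^{\eta(r)y}=1+cy^2+O(y^3),\qquad c=-\tfrac12\eta(q)\eta(r)\ne0 .
\]
The numbers $0,\xi(m_1),\xi(m_2),\xi(m_3)$ are distinct. By the Vandermonde determinant we can choose the $a_{m_i}$ so that
\[
1+\sum_{i=1}^3a_{m_i}e^{\xi(m_i)x}=c'x^3+O(x^4),\qquad c'\ne0 .
\]
Set the other coefficients to zero. Then $H_a$ has an ordinary cusp at $(1,1)$, whose tangent line is the $x$-axis.

We now move $a$ into $\cM$ and remove any other singularities. The monomials $X^m$, $m\in A$, span the $1$-jets at each point of the torus, so the family over $\C^A$ is versal at any cusp. Hence the parameters near $a$ for which the cusp persists form a smooth germ $\cK\subset\C^A$ of codimension two. Let $a'\in\cK$, and let $p$ be the position of the cusp. The tangent space to $\cK$ at $a'$ consists of the polynomials that vanish at $p$ together with their derivative along the tangent line of the cusp. So each conormal vector to $\cK$ at $a'$, viewed as a function on $A$, has the form
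\begin{equation}\label{eq:conormal}
m\longmapsto p^m\varphi(m),\qquad \varphi=b_0+b_1\xi' .
\end{equation}
Here $b_0,b_1\in\C$, and $\xi'$ is a complex affine function close to $\xi$. In particular $\xi'$ is not constant on~$\ell$.

Suppose that no point of $\cK$ has the required properties. Then for each $a'\in\cK$ there is a face $\Gamma$ of $\Delta$ such that $H^\Gamma_{a'}$ has a singular zero $p'\in(\C^\times)^2$, with $p'\ne p$ if $\Gamma=\Delta$. By Sard's theorem, on some open subset of $\cK$ we may take $\Gamma$ fixed and $p'$ holomorphic in $a'$. Differentiating $H^\Gamma_{a'}(p')=0$ shows that the function equal to $(p')^m$ on $A\cap\Gamma$, and to zero elsewhere, is conormal to $\cK$. Put $\chi=p'/p$. By \eqref{eq:conormal},
\[
\varphi(m)=\chi^m\quad(m\in A\cap\Gamma),\qquad\qquad \varphi(m)=0\quad(m\in A\setminus\Gamma).
\]
Observe that if $A\cap\Gamma$ contains three points $m-e$, $m$, $m+e$, then $\chi^e-2+\chi^{-e}=0$. So $\chi^e=1$, and $\varphi$ is constant in the direction $e$. There are three cases.
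\begin{itemize}
\item If $\Gamma=\Delta$, the observation shows that $\varphi$ is constant on $\ell$. Hence $b_1=0$, and $\chi^m$ is constant on $A$. Thus $p'=p$, a contradiction.
\item If $\Gamma$ is an edge, it contains at least three lattice points because its polynomial has a multiple root. So $\varphi$ is a non-zero constant on $\Gamma$ and vanishes on $A\setminus\Gamma$. Thus $A$ lies on two parallel lines, a contradiction.
\item If $\Gamma$ is a vertex, then all other points of $A$ lie on the line $\varphi=0$. Again $A$ lies on two parallel lines.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:nodal}
The locus $\cD^\circ$ is non-empty for every $\Delta$.
\end{corollary}

\begin{proof}
A versal deformation of a cusp contains curves with one node. For the exceptional polygons, use the fact that the critical values of \eqref{eq:exceptional} are distinct for general $\mu$.
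\end{proof}

\section{The Vanishing Period near a Cusp}\label{sec:period}

In this section we prove Theorem~\ref{main:3}. The argument is independent of toric geometry.

\subsection{A Hypergeometric Function and its Inverse}
Let $\Phi(z)={}_2F_1(\frac16,\frac56;1;z)$, defined on $\C\setminus[1,\infty)$. We use three standard facts \cite[\S\S15.6, 15.8]{DLMF}.
\begin{itemize}
\item[(a)] We have $\Phi(z)=\frac1{2\pi}\int_0^1r^{-1/6}(1-r)^{-5/6}(1-rz)^{-1/6}\,dr$. In particular $\Phi\neq0$ and $|\arg\Phi|<\pi/6$.
\item[(b)] The function $\Phi(z)+\frac1{2\pi}\Phi(1-z)\log(1-z)$ is holomorphic near $z=1$.
\item[(c)] Near infinity, $\Phi(z)=(-z)^{-1/6}\phi_1(1/z)+(-z)^{-5/6}\phi_2(1/z)$, where the $\phi_i$ are holomorphic and $\phi_1(0)>0$.
\end{itemize}
Define
\[
t(v)=\int_v^1\Phi\Big(\frac{1-s}2\Big)\,ds,\qquad v\in\C\setminus(-\infty,-1].
\]
This has a finite limit $R>0$ at $v=-1$. It has negative derivative on $(-1,\infty)$, and maps this interval onto $(-\infty,R)$. Let $v(w)$ be the inverse function near $w=0$, so that $v(0)=1$.

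\begin{proposition}\label{pro:inverse}
The function $v(w)$ extends holomorphically to $\C\setminus[R,\infty)$, where it satisfies $|v(w)|=O(1+|w|^{6/5})$. It has continuous boundary values on each side of $(R,\infty)$, and its boundary values from below lie in the open quadrant
\[
\cQ=\{v:\re v<0,\ \im v<0\}.
\]
\end{proposition}

\begin{proof}
Let $\HH$ be the upper half-plane and put $\cU=\HH\cup(-\infty,-1)\cup\cQ$. Let $\tilde t$ be the analytic continuation of $t|_\HH$ to $\cU$. By (b), we have $\Phi(z+\iu0)-\Phi(z-\iu0)=\iu\,\Phi(1-z)$ for $z>1$. Integrating from $v=-1$ gives
\begin{equation}\label{eq:continuation}
\tilde t(v)=t(v)+\iu\,t(-v),\qquad v\in\cQ .
\end{equation}
We record three properties of $\tilde t$.

\smallskip
\emph{(1) We have $\im\tilde t<0$ on $\HH\cup(-\infty,-1)$.} For $v<-1$ the two boundary values of $t$ are complex conjugate, so \eqref{eq:continuation} gives $\im\tilde t(v)=\frac12t(-v)<0$. On $[-1,\infty)$ we have $\im t=0$. In $\HH$, the derivative of $\im t$ with respect to $\im v$ is $-\re\Phi$, which is negative by (a).

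\smallskip
\emph{(2) The boundary values of $\im\tilde t$ from $\cQ$ are positive on $(-1,0]$ and on the negative imaginary axis.} On $(-1,0]$ they equal $t(-v)>0$. At $v=-\iu s$ they equal $(\re+\im)\,t(-\iu s)$, since $t(\iu s)=\overline{t(-\iu s)}$. This is positive at $s=0$. Its derivative in $s$ is $(\re-\im)\,\Phi(\frac{1+\iu s}2)$, which is positive by (a).

\smallskip
\emph{(3) There is $C>0$ such that $\tilde t(v)=-Cv^{5/6}(1+o(1))$ as $v\to\infty$, uniformly for $0\le\arg v\le\frac{3\pi}2$.} This follows from (c).

\smallskip
Let $w$ satisfy $\im w<0$ or $w\in(R,\infty)$. We count the solutions of $\tilde t(v)=w$ in $\cU\cap\{|v|<\rho\}$, for large $\rho$, by the argument principle. The boundary consists of a circular arc from $\rho$ to $-\iu\rho$, and a path that runs from $-\iu\rho$ to $0$, then to $-1$ below the real axis, and then to $\rho$ above the real axis. The function $\tilde t$ extends continuously to this boundary.

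Along the arc, $\arg(\tilde t-w)$ increases by $\frac{5\pi}4+o(1)$, by (3). Along the rest of the boundary, $\tilde t$ takes values in $\HH\cup(-\infty,R]$, by (2). So there $\arg(\tilde t-w)$ has a continuous branch with values in $[0,\pi]$, which by (3) runs from $\frac\pi4+o(1)$ to $\pi+o(1)$. The total change is $2\pi$. Hence $\tilde t(v)=w$ has exactly one solution $v(w)\in\cU$, and it is simple.

By uniqueness, $v(w)$ agrees with the local inverses of $\tilde t$, and with the local inverses of $t$ at points of $(-1,\infty)$. It is therefore holomorphic in the lower half-plane, continuous up to $\R\setminus\{R\}$, and real on $(-\infty,R)$. The Schwarz reflection principle extends it to $\C\setminus[R,\infty)$. The growth estimate follows from (3). For $w>R$, property (1) shows that $v(w)\in\cQ$.
\end{proof}

The next step is a dispersion relation, of the kind used by Bender--Wu~\cite{BW} for the anharmonic oscillator.

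\begin{corollary}\label{cor:residue}
Let $k\in\{1,2\}$ and let $n>\frac{6k}5$ be an integer. Then
\[
\Res_{v=1}\frac{v^{k-1}\,dv}{t(v)^n}\ne0 .
\]
\end{corollary}

\begin{proof}
Substituting $w=t(v)$ shows that the residue is $n/k$ times the coefficient of $w^n$ in $v(w)^k$. In Cauchy's formula for this coefficient, deform the contour onto the cut. The circle at infinity contributes nothing because $n>6k/5$. A small circle around $R$ contributes nothing because $v$ is bounded there. So the coefficient equals
\[
-\frac1\pi\int_R^\infty\im\big(v(w-\iu0)^k\big)\,\frac{dw}{w^{n+1}} .
\]
On $\cQ$ we have $\im v<0$ and $\im v^2>0$. The integrand therefore has constant sign and does not vanish.
\end{proof}

\subsection{Homogeneous Functions}
Consider the curves $y^2=4x^3-g_2x-g_3$, parametrized by $b=(g_2,g_3)\in\C^2$, with discriminant $\Sigma=\{g_2^3=27g_3^2\}$. Let $\C^\times$ act by
\[
\epsilon\cdot(x,y,g_2,g_3)=(\epsilon^2x,\epsilon^3y,\epsilon^4g_2,\epsilon^6g_3).
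\]
Near $(3,1)\in\Sigma$, let $T_0(b)=\oint y\,dx$ be the integral over the vanishing cycle. It is holomorphic and vanishes to order one along $\Sigma$. On the line $b=(3,v)$, the period $\varpi=\oint dx/y$ satisfies the classical Picard--Fuchs equation $(1-v^2)\varpi''-2v\varpi'-\frac5{36}\varpi=0$. As $\varpi$ is holomorphic at $v=1$, it is a multiple of $\Phi(\frac{1-v}2)$. Since $\partial_vT_0=-\varpi/2$, the function $T_0(3,v)$ is a non-zero constant multiple of $t(v)$.

\begin{proposition}\label{pro:homogeneous}
Let $n\ge1$. There is no holomorphic function $\phi$ on $\C^2\setminus\Sigma$ such that $\phi(\epsilon\cdot b)=\epsilon^{-5n}\phi(b)$ and $\phi-T_0^{-n}$ is holomorphic near $(3,1)$.
\end{proposition}

\begin{proof}
Suppose that $\phi$ exists. The element $\epsilon=-1$ acts trivially on $\C^2$ and $\phi\ne0$, so $n$ is even. Put $\psi(v)=\phi(3,v)$, which is holomorphic for $v\ne\pm1$. Taking $\epsilon=\iu$ gives $\psi(-v)=(-1)^{n/2}\psi(v)$. Since $\phi$ is holomorphic at $(0,1)$,
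\[
\psi(v)=v^{-5n/6}\phi(3v^{-2/3},1)=O(|v|^{-5n/6})\qquad\text{as }v\to\infty .
\]
Let $k=1$ if $n\equiv2\bmod4$, and $k=2$ if $n\equiv0\bmod4$. In both cases $n>6k/5$. The form $v^{k-1}\psi(v)\,dv$ is invariant under $v\mapsto-v$, so its residues at $1$ and $-1$ are equal. It has no residue at infinity, because $5n/6>k$. Its residue at $v=1$ is therefore zero. This contradicts Corollary~\ref{cor:residue}.
\end{proof}

\subsection{Versal Deformations}
Let $(Z,0)$ be a smooth germ. Suppose that it parametrizes a versal deformation of an $A_2$ singularity, either by curves in a surface with a holomorphic symplectic form $d\lambda$, or by threefolds with a nowhere vanishing relative holomorphic volume form $\Omega$. There is a submersion $(g_2,g_3)\colon Z\to\C^2$, and there are local co-ordinates depending holomorphically on the point of $Z$, in which the family is
\[
y^2=4x^3-g_2x-g_3\qquad\text{or}\qquad z_1z_2=y^2-4x^3+g_2x+g_3
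\]
respectively. The discriminant $\Sigma_Z$ is the preimage of $\Sigma$, and its sm
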